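\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exas}[equation]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\triqui}{\vartriangleleft}
\newcommand{\iso}{\overset\cong\longrightarrow}
\newcommand{\elli}{\ell^\infty}
\newcommand{\Gami}{\Gamma^\infty}
\newcommand{\hotimes}{\hat{\otimes}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
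\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\title[Continuous cyclic homology and small stabilizations]{Continuous cyclic homology, sparse fillings, and small stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadie and Corti\~nas attached a small stabilization $I_{S(\fA)}\triqui\Gami(\fA)$ to a bornological algebra $\fA$ and a symmetric ideal $S\triqui\elli$. For the classical ideals $S$, cyclic homology over $\Q$ measures the difference between its algebraic and its homotopy $K$-theory. Corti\~nas proved that this difference vanishes if $S=c_0$ and $\fA$ is a $C^*$-algebra, or $S=\ell^{\infty-}$ and $\fA$ is a unital Banach algebra, and he found the first nonzero group for $S=\ell^p,\ell^{p\pm}$ and $\fA=\C$. We remove all hypotheses on $\fA$ from the relative form of the vanishing theorem, and show that its absolute form holds exactly when $I_{S(\fA)}$ is $H$-unital. For $S=\ell^{p\pm}$ we compute the difference in every degree: if $\fA$ is unital, and is either nuclear as a bornological space or a commutative $C^*$-algebra, then $HC_n(\Gami(\fA):I_{S(\fA)})$ is the continuous cyclic homology $HC^{\cont}_{n-2k}(\fA)$, for an explicit $k$ depending only on $S$.
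\end{abstract}

\maketitle

\section{Introduction}

Let $\fA$ be a complex bornological algebra and $S$ a symmetric ideal of the algebra $\elli$ of bounded sequences. The small stabilization $I_{S(\fA)}$ of Abadie and Corti\~nas \cite{AC} consists of the $\N\times\N$-matrices over $\fA$ which have boundedly many nonzero entries in each row and column, and whose entries decay as prescribed by $S$. It is an ideal of $\Gami(\fA)=I_{\elli(\fA)}$, and a sparse counterpart of stabilization by the operator ideal $J_S\triqui\cB=\cB(\ell^2)$ generated by $S$. We consider the ideals
\begin{equation}\label{eq:list}
S\in\{c_0,\ \ell^{\infty-},\ \ell^p,\ \ell^{p-},\ \ell^{p+}\quad(0<p<\infty)\},
\end{equation}
where $\ell^{p-}=\bigcup_{q<p}\ell^q$ and $\ell^{p+}=\bigcap_{q>p}\ell^q$. The notation $\ell^{p\pm}$ will always refer to finite $p$. Put $\tilde\fA=\fA$ if $\fA$ is unital, and let $\tilde\fA=\fA\oplus\C$ be its unitalization otherwise. By the results of \cite{AC}, Weibel's groups $KH_*(I_{S(\fA)})$ are invariant under H\"older homotopies (under all continuous ones if $S=c_0$), and they sit in a long exact sequence
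\begin{multline}\label{intro:seq}
KH_{n+1}(I_{S(\fA)})\to HC_{n-1}(\Gami(\tilde\fA):I_{S(\fA)})\\
\to K_n(\Gami(\tilde\fA):I_{S(\fA)})\to KH_n(I_{S(\fA)}).
\end{multline}
The cyclic homology here is purely algebraic: its chains are uncompleted tensors over $\Q$.

Corti\~nas studied these groups in \cite{C}. He deduced that the comparison map
\begin{equation}\label{intro:compa}
K_*(I_{S(\fA)})\to KH_*(I_{S(\fA)})
\end{equation}
is an isomorphism if $S=c_0$ and $\fA$ is a $C^*$-algebra, and if $S=\ell^{\infty-}$ and $\fA$ is a unital Banach algebra \cite[Theorem 7.1.9]{C}. For the other ideals of \eqref{eq:list} and $\fA=\C$, he identified the first nonzero group $HC_n(\Gami:I_S)$ with the group $HC_n(\cB:J_S)$ computed by Wodzicki \cite{W2}. The higher groups were described as the abutment of a spectral sequence built from the absolute K\"ahler forms of $\elli$, whose terms were largely left uncomputed.

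Our main result gives a formula in all degrees, of which the vanishing theorem of \cite{C} is the limiting case. With the convention $S^0=\elli$, set
\begin{equation}\label{eq:k}
k=k_S=\sup\{j\ge0:S^j\not\subset\ell^1\}=
\begin{cases}
\infty& S=c_0,\ \ell^{\infty-}\\
\max\{j\in\Z:j<p\}& S=\ell^p,\ \ell^{p-}\\
\max\{j\in\Z:j\le p\}& S=\ell^{p+}.
\end{cases}
\end{equation}
Theorem \ref{thm:main} says first that, for every bornological algebra $\fA$,
\begin{equation}\label{intro:vanish}
HC_n(\Gami(\tilde\fA):I_{S(\fA)})=0\qquad(n<2k).
\end{equation}
Suppose next that $S=\ell^{p\pm}$, and that $\fA$ is unital and either nuclear as a bornological space or a commutative $C^*$-algebra. The theorem then gives an isomorphism
\begin{equation}\label{intro:main}
HC_n(\Gami(\fA):I_{S(\fA)})\iso HC^{\cont}_{n-2k}(\fA)\qquad(n\in\Z).
\end{equation}
The right hand side is formed with completed tensor products over $\C$. So small stabilization turns algebraic cyclic homology into continuous cyclic homology. Formula \eqref{intro:main} covers all unital nuclear Fr\'echet algebras, such as $C^\infty(M)$, and all unital complex algebras with the fine bornology. For $\fA=\C$ it reads
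\begin{equation}\label{intro:scalar}
HC_n(\Gami:I_{\ell^{p\pm}})=
\begin{cases}\C& n\ge 2k\text{ even}\\ 0&\text{otherwise,}\end{cases}
\end{equation}
and it implies that the map to $HC_n(\cB:J_{\ell^{p\pm}})$ is split injective for all $n$ (Corollary \ref{coro:scalar}). We also show, for every $S$ in \eqref{eq:list}, that forms of positive degree contribute nothing to the spectral sequence of \cite{C} (Proposition \ref{prop:forms}).

In $K$-theory, \eqref{intro:main} identifies the error term in \eqref{intro:seq}. For $S=c_0$ or $\ell^{\infty-}$, formula \eqref{intro:vanish} gives
\[
K_*(\Gami(\tilde\fA):I_{S(\fA)})\iso KH_*(I_{S(\fA)})
\]
with no hypothesis on $\fA$ (Theorem \ref{thm:krel}). For the same two ideals we prove in Theorem \ref{thm:kabs} that
\[
\text{\eqref{intro:compa} is an isomorphism}\iff I_{S(\fA)}\text{ is $H$-unital}.
\]
This condition holds for all unital bornological algebras, and for all Banach algebras with a bounded one-sided approximate unit. For the latter, $K_*(I_{S(\fA)})$ contains $K_*^{\tp}(\fA)$ as a direct summand when $*\ge0$ (Corollary \ref{coro:kabs}). Both cases of \cite[Theorem 7.1.9]{C} are included. We do not decide whether the complementary summand is zero. For $S=\ell^p$ we prove only that \eqref{intro:main} is split surjective.

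The proofs start from the reduction, due to Corti\~nas, of the Hochschild complex to a complex of sparse chains. We also use Quillen's differential graded model of a quotient algebra \cite{Q}. The argument for \eqref{intro:vanish} is a termwise version of the absorption of the harmonic sequence used in \cite[Theorem 8]{W2}, \cite{DFWW} and \cite{C}. Three more ingredients are needed for \eqref{intro:main}. An Eilenberg swindle based on the doubling map of a torus makes the tensor products $\elli$-linear. A second swindle, along a nuclear expansion, completes them. Finally, sparse cycles are filled in a product of trees with polylogarithmic loss. Cones of bounded degree with such a loss were constructed for finite complexes by Berdnikov \cite{Ber}; we need a weighted infinite version, and prove it directly. The role of the ideals $\ell^{p-}$ is reminiscent of the liquid vector spaces of Clausen and Scholze \cite{CS}, although we use no result of that theory.

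Here is the plan of the article. Section \ref{sec:prelis} fixes notation and states the results we quote. Section \ref{sec:sparse} introduces sparse homology and proves two vanishing results. Section \ref{sec:fill} contains the filling theorem, which is applied to Hochschild homology in Section \ref{sec:hh}. Formulas \eqref{intro:vanish}--\eqref{intro:scalar} are proved in Section \ref{sec:hc}, and the $K$-theoretic statements in Section \ref{sec:k}.

\section{Preliminaries}\label{sec:prelis}

\subsection{Small stabilizations}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Bornological spaces are complete and convex, so such a space $V$ is the filtering union of the Banach spaces $V_D$ spanned by its disks \cite[Chapter 2]{CMR}. For a countable set $X$, let $S(X,V)$ be the space of functions $a:X\to V$ which take values in some $V_D$ and satisfy $\|a\|_D\in S(X)$. Here $S(X)$ is defined using any enumeration of $X$. The algebra $I_{S(\fA)}$ consists of the elements of $S(\N\times\N,\fA)$ whose rows and columns have supports of bounded cardinality. We omit $\fA$ when it is $\C$.

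\begin{thm}[{\cite[Theorems 1.3, 1.5 and 1.7]{AC}}]\label{thm:ac}
Let $S$ be as in \eqref{eq:list}, $\fA$ a bornological algebra and $I=I_{S(\fA)}$.
\begin{enumerate}
\item[i)] The functor $\fA\mapsto KH_*(I)$ is invariant under continuous homotopies if $S=c_0$, and under H\"older continuous homotopies otherwise.
\item[ii)] $K_n(I)=KH_n(I)$ for $n\le0$.
\item[iii)] If $S\ne c_0$, $\fA$ is a Banach algebra and $n\ge0$, then $K_n^{\tp}(\fA)$ is a direct summand of $KH_n(I)$.
\item[iv)] There is a long exact sequence
\[
KH_{n+1}(I)\to HC_{n-1}(I)\to K_n(I)\to KH_n(I).
\]
\end{enumerate}
\end{thm}

Part iv) is obtained in \cite{AC} from the regularity of $I$ for infinitesimal $K$-theory, as in \cite[\S3]{CT}. That theory satisfies excision \cite{kabi}, and so does $KH$ \cite{We}. Hence the sequence also holds with $HC_*(R:I)$ and $K_*(R:I)$ in place of $HC_*(I)$ and $K_*(I)$, for any $\Q$-algebra $R$ containing $I$ as an ideal. This gives \eqref{intro:seq}.

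A $\Q$-algebra $A$ is \emph{$H$-unital} if its bar complex $(A^{\otimes(*+1)},b')$ is exact. Such an algebra satisfies excision in cyclic homology \cite{W1} and in $K$-theory \cite{SW}, and its tensor product with a unital algebra is again $H$-unital \cite{W1}. A ring $A$ has the left \emph{triple factorization property} (TFP) if any $a_1,\dots,a_m\in A$ can be written as $a_i=cdb_i$, with $c,d,b_i\in A$ and with $d$ and $cd$ having the same right annihilator in $A$. By \cite[Proposition 5.1]{C}, $I_{S(\fA)}$ is $H$-unital whenever $S(\fA)$ has the left or the right TFP. Banach algebras with a bounded left approximate unit have the left TFP; see \cite[Example 5.2]{C}.

\subsection{Nuclear spaces and continuous cyclic homology}
A bornological space $V$ is \emph{nuclear} if each disk $D$ lies in a disk $D'$ such that the inclusion $\iota:V_D\to V_{D'}$ is a nuclear operator. We use the word only in this sense. Given any $s>0$, one can then choose $D'$ so that
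\begin{equation}\label{eq:nuc}
\iota(v)=\sum_{t\ge0}c_t\phi_t(v)e_t,\qquad \|\phi_t\|,\|e_t\|\le1,\quad c_t=O((1+t)^{-s}).
\end{equation}
Indeed, nuclear operators factor through Hilbert spaces, so a long composite of them factors through a long product of trace class operators, and one takes the Schmidt expansion of that product (cf.\ \cite[Chapter 8]{P}).

Let $\hotimes$ be the projective tensor product of Banach spaces. For a unital bornological algebra $\fA$, the vector spaces
\[
C_n^{\cont}(\fA)=\colim_D\fA_D^{\hotimes(n+1)}
\]
form a cyclic module. Its Hochschild and cyclic homology are denoted $HH_*^{\cont}(\fA)$ and $HC_*^{\cont}(\fA)$; no closures of boundaries are taken. For Banach algebras these are the usual continuous theories. The same is true of nuclear Fr\'echet algebras with their von Neumann bornology, which is nuclear and has a cofinal family of Hilbert disks; see \cite{P} and \cite[Chapter 1]{M}. The fine bornology is always nuclear, and for it we get Hochschild and cyclic homology over $\C$.

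\section{Sparse homology}\label{sec:sparse}

\subsection{Systems of coefficients}
Let $\F=\Q(\sqrt{-1})$, and let $\cP(X)$ be the ring of functions $X\to\F$ with finitely many values. It is a filtering union of finite products of copies of $\F$, which are separable $\Q$-algebras. In particular all $\cP(X)$-modules are flat.

A \emph{system} is a contravariant functor $M$, from countable sets and injections to $\F$-vector spaces, which takes finite disjoint unions to direct sums. Elements of $M(X)$ can thus be restricted and extended by zero, and $M(X)$ is a $\cP(X)$-module. Examples are $\cP$, $\elli$ and $S(V):X\mapsto S(X,V)$. Quotients and tensor products over $\cP$ or $\elli$ are formed separately for each $X$.

Call a map $f:X\to X'$ \emph{thin} if its fibers have bounded cardinality. It induces $f_*:M(X)\to M(X')$: partition $X$ into finitely many sets on which $f$ is injective, transport each piece, extend by zero, and add. This is independent of the partition, functorial in $f$ and natural in $M$. A subset $E\subset X^{n+1}$ is \emph{sparse} if all its coordinate projections are thin. Put
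\[
\Sp_n(X,M)=\colim_{E\subset X^{n+1}\text{ sparse}}M(E).
\]
Deleting or repeating a coordinate is thin on a sparse set and has sparse image. These operations make $\Sp(X,M)$ a simplicial vector space, and so a chain complex.

\begin{lem}\label{lem:thin}
Any two thin maps $f,g:X\to X'$ induce homotopic chain maps $\Sp(X,M)\to\Sp(X',M)$.
\end{lem}
\begin{proof}
The maps $(x_0,\dots,x_n)\mapsto(fx_0,\dots,fx_i,gx_i,\dots,gx_n)$ are thin on sparse sets and have sparse images. The alternating sum of their pushforwards is a homotopy.
\end{proof}

Hence $H_*(M)=H_*(\Sp(X,M))$ does not depend on the infinite countable set $X$, and thin maps between such sets induce the identity. These groups are the groups $H_*(\Gamma/\cP,M(\N))$ of \cite[\S6.2]{C}, because the $n$th tensor power of Karoubi's cone $\Gamma$ over its diagonal subring consists of the finitely valued integer functions on $\N^{n+1}$ with sparse support.

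We call $M$ \emph{acyclic} if $H_*(M)=0$, and call a map of systems an \emph{equivalence} if it induces an isomorphism on $H_*$. A nonnegatively graded complex of systems $M_\bullet$ has hyperhomology $\bH_*(M_\bullet)$, the total homology of $\Sp(\N,M_\bullet)$. A chain map induces an isomorphism on $\bH_*$ if it is an equivalence in each degree, and also if it is a quasi-isomorphism for each $X$. When $M_\bullet$ is simplicial, the diagonal $n\mapsto\Sp_n(\N,M_n)$ computes $\bH_*(M_\bullet)$, by the Eilenberg--Zilber theorem.

\subsection{Swindles}
For a nonempty countable set $U$ and a system $N$, put $N^U(X)=N(U\times X)$. The maps $(t,x_0,\dots,x_n)\mapsto((t,x_0),\dots,(t,x_n))$ give a chain map $\Sp(X,N^U)\to\Sp(U\times X,N)$. So a map of systems $u:M\to N^U$ induces
\[
[u]:H_*(M)\to H_*(N),
\]
additively in $u$. By Lemma \ref{lem:thin}, if $g:U\to U'$ is thin then
\begin{equation}\label{eq:push}
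[(g\times1)_*u]=[u].
\end{equation}
For $U=\N_0$, let $u_0:M\to N$ be the restriction of $u$ to $t=0$, and $u^+$ its pullback along $t\mapsto t+1$. Splitting $\N_0=\{0\}\sqcup\N$ and using \eqref{eq:push}, we get
\begin{equation}\label{eq:swindle}
H_*(u_0)=[u-u^+].
\end{equation}

Let $q\in\Q$. We say that $M$ \emph{has ratio} $q$ if there is a map $u:M\to M^{\N_0}$ with $u_0=1$ and $u^+=qu$. A system may have several ratios. If $M$ and $M'$ have ratios $q$ and $q'$, then $M\otimes_\cP M'$ has ratio $qq'$. By \eqref{eq:swindle}, \emph{a system of ratio $1$ is acyclic}.

\begin{exas}\label{exas:ratio}
i) If $S$ is $\elli$ or as in \eqref{eq:list}, then $S(V)$ has ratio $1/2$, by means of the $\elli$-linear map $u(a)(t,x)=2^{-t}a(x)$.

ii) The system $\elli/\cP$ has ratio $2^r$ for every $r\in\N_0$. To see this, let $\T=\C/\Z[\sqrt{-1}]$. Every function $X\to\T$ has a bounded lift to $\C$, and a bounded function $X\to\Z[\sqrt{-1}]$ has finitely many values. Hence $\elli(X)/\cP(X)=\Q\otimes_\Z\T^X$, and we may put $u(\theta)(t,x)=2^{rt}\theta(x)$ for $\theta\in\T^X$.
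\end{exas}

For a symmetric ideal $T$ and bornological spaces $V_0,\dots,V_n$, write
\[
T\langle V_0,\dots,V_n\rangle=T\otimes_{\elli}\elli(V_0)\otimes_{\elli}\dots\otimes_{\elli}\elli(V_n).
\]
Each $S(X,V)$ is a flat $\elli(X)$-module. Indeed, a finitely generated ideal of $\elli(X)$ has a single generator $a$ \cite[Proposition 3.1]{C}. It is isomorphic to $\chi\elli(X)$, where $\chi$ is the characteristic function of the support of $a$, and multiplication by $a$ is injective on $\chi S(X,V)$. It follows that $S\otimes_{\elli}S'=SS'$ and that $S\otimes_{\elli}\elli(V)=S\cdot\elli(V)=S(V)$. Therefore
\[
S_0(V_0)\otimes_{\elli}\dots\otimes_{\elli}S_n(V_n)=(S_0\cdots S_n)\langle V_0,\dots,V_n\rangle .
\]

\begin{prop}\label{prop:base}
Let each of $S_0,\dots,S_n$ be $\elli$ or as in \eqref{eq:list}. Then the projection
\[
S_0(V_0)\otimes_\cP\dots\otimes_\cP S_n(V_n)\to(S_0\cdots S_n)\langle V_0,\dots,V_n\rangle
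\]
is an equivalence.
\end{prop}
\begin{proof}
We change one tensor sign at a time. For $1\le i\le n$, put
\[
M=S_0(V_0)\otimes_{\elli}\dots\otimes_{\elli}S_{i-1}(V_{i-1}),\qquad
N=S_i(V_i)\otimes_\cP\dots\otimes_\cP S_n(V_n),
\]
and let $\elli$ act on the first factor of $N$. As $M$ is flat, the normalized bar complex
\[
r\mapsto M\otimes_\cP(\elli/\cP)^{\otimes_\cP r}\otimes_\cP N
\]
is a resolution of $M\otimes_{\elli}N$. By Examples \ref{exas:ratio}, $M$ and $N$ have ratios with product $2^{-n-1}$. If $r\ge1$, give one factor $\elli/\cP$ the ratio $2^{n+1}$ and the others the ratio $1$. The $r$th term then has ratio $1$, and is acyclic. So $M\otimes_\cP N\to M\otimes_{\elli}N$ is an equivalence.
\end{proof}

Functions on $X$, and tensors of such functions, can be pulled back to $U\times X$. In formulas we denote the pullback of a tensor $l$ by the same letter.

\begin{prop}\label{prop:tree}
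Let $T$ be $\elli$ or as in \eqref{eq:list}. If $T\not\subset\ell^1$, then $T\langle V_0,\dots,V_n\rangle$ is acyclic.
\end{prop}
\begin{proof}
Define $w$ on $\N$ by $w(t)=2^{-r}$ for $2^r\le t<2^{r+1}$. Since $w\in\ell^q$ for all $q>1$, the function $w(t)a(x)$ lies in $T(\N\times X)$ for every $a\in T(X)$. So for $M=T\langle V_0,\dots,V_n\rangle$ we have a map $u:M\to M^\N$, $u(a\otimes l)=w(t)a(x)\otimes l$. Let $g(1)=1$ and $g(2t)=g(2t+1)=t$. Then $g_*w=w+\delta_1$, so $(g\times1)_*u-u$ is extension by zero from $\{1\}\times X$. By \eqref{eq:push}, this map induces both zero and the identity on $H_*(M)$.
\end{proof}

\section{Filling sparse cycles}\label{sec:fill}

Throughout this section and the next,
\begin{equation}\label{eq:small}
T=\ell^{p-}\quad(0<p\le1)\qquad\text{or}\qquad T=\ell^{p+}\quad(0<p<1).
\end{equation}
These are the ideals $\ell^{p\pm}$ contained in $\ell^1$.

\begin{thm}\label{thm:fill}
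Let $W$ be a Banach space. Then $H_n(T(W))=0$ for $n\ge1$, and summation gives an isomorphism $H_0(T(W))\cong W$.
\end{thm}
\begin{proof}
Summation is a surjective augmentation of $\Sp(\N,T(W))$. Let $z=\sum_{\sigma\in E}z_\sigma\sigma$ be a cycle of degree $n\ge0$ of the augmented complex, with $E$ sparse and all $z_\sigma\ne0$. Let $X$ be the set of entries of the tuples of $E$. By Lemma \ref{lem:thin}, it is enough to show that $z$ bounds after $X$ is enlarged. Below, ``bounded'' means bounded by a constant depending only on $z$.

\emph{Step 1: labels and colors.} The function $a_x=\sum_{\sigma\ni x}\|z_\sigma\|$ is positive and summable. Identify $X$ with $\N$, or with an initial segment of it, so that $a$ is nonincreasing. Then $xa_x\le\|a\|_1$, whence
\begin{equation}\label{eq:label}
x\le\|a\|_1/\|z_\sigma\|\qquad(x\in\sigma\in E).
\end{equation}
Each $x$ shares a tuple of $E$ with boundedly many other points. So there is a coloring $c:X\to\{1,\dots,m\}$ in which distinct entries of a tuple of $E$ have distinct colors. Call a tuple \emph{admissible} if its length is at most $n+1$ and all its entries occur in a single element of $E$. The admissible tuples, including the empty one in degree $-1$, are the basis of a complex $L$ of abelian groups.

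\emph{Step 2: paths and discs.} For a set $Y$, let $P(Y)$ be the complex of finite integer combinations of nonempty tuples in $Y$. Take $Y=\N_0$, viewed as the tree in which $t\ge1$ is joined to the integer part of $t/2$. For $x\in X$ let $0=y_0,\dots,y_l=x$ be the geodesic, so that $l\le1+\log_2x$, and put $\gamma_x=\sum_i(y_{i-1},y_i)$. Starting from $(y_0,y_l)$, apply alternately the identities
\begin{align*}
(y_i,y_j)&=(y_i,y_{i+1})+(y_{i+1},y_j)-\partial(y_i,y_{i+1},y_j),\\
(y_i,y_j)&=(y_i,y_{j-1})+(y_{j-1},y_j)-\partial(y_i,y_{j-1},y_j).
\end{align*}
This yields a sum $\Delta_x$ of $l-1$ triples with $\partial\Delta_x=\gamma_x-(0,x)$, such that each point lies in at most three of the triples.

Let $A_i\subset P(Y)$ be the subcomplex spanned by $(0)$ and by the tuples $(x)$ and $(0,x)$ with $c(x)=i$. Define $g,h:A_i\to P(Y)$ by $g=1$ and $h=0$ in degree $0$, and by $g(0,x)=\gamma_x$ and $h(0,x)=\Delta_x$. Then $g$ is a chain map and $g-1=\partial h+h\partial$. Put $A=A_1\otimes\dots\otimes A_m$, and let $\mathrm{sh}:P(Y)^{\otimes m}\to P(Y^m)$ be the shuffle product. With the usual sign rule, the maps $A\to P(Y^m)$ given by
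\[
\Phi_0=\mathrm{sh},\qquad \Phi_1=\mathrm{sh}\circ g^{\otimes m},\qquad
\Theta=\mathrm{sh}\circ\sum_{i=1}^m g^{\otimes(i-1)}\otimes h\otimes1^{\otimes(m-i)}
\]
satisfy $\Phi_1-\Phi_0=\partial\Theta+\Theta\partial$.

\emph{Step 3: a null homotopy.} Define $\kappa:L_r\to A_{r+1}$ for $r\ge-1$ as follows. If $\sigma=(x_0,\dots,x_r)$ has a repeated entry, $\kappa(\sigma)=0$. Otherwise $\kappa(\sigma)$ is the tensor with $(0,x_i)$ in position $c(x_i)$ and $(0)$ elsewhere, times the sign of the permutation which sorts the colors. Consider the chain map $\beta=\partial\kappa+\kappa\partial$. It vanishes on the empty tuple and on tuples with a repetition. Since $\partial(0,x)=(x)-(0)$, for any other $\sigma$ the chain $\beta(\sigma)$ is a signed sum of the $r+1$ tensors obtained from $\kappa(\sigma)$ by replacing one factor $(0,x_i)$ by $(x_i)$.

Let $X'=X\sqcup Y^m$. Let $V(\sigma)\subset X'$ consist of the entries of $\sigma$, together with the nonzero points of $Y^m$ each of whose coordinates is $0$ or an entry of $\sigma$. Both $\sigma$ and $\Phi_0\beta(\sigma)$ lie in $P(V(\sigma))$, and for $r=0$ both are single points. Put $\eta=0$ in degree $-1$. Inductively, $\sigma-\Phi_0\beta\sigma-\eta\partial\sigma$ is a reduced cycle in $P(V(\sigma))$; define $\eta(\sigma)$ by placing $x_0$ in front of each of its tuples. Then $\partial\eta+\eta\partial=1-\Phi_0\beta$ in degrees $0,\dots,n$, and $\eta(\sigma)\in P(V(\sigma))$ has bounded $\ell^1$-norm. Combining the three homotopy formulas, we find that
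\[
\Psi=\eta-\Theta\beta+\Phi_1\kappa:L_r\to P(X')_{r+1}
\]
satisfies
\begin{equation}\label{eq:psi}
\partial\Psi(\sigma)+\Psi(\partial\sigma)=\sigma\qquad(\sigma\in E).
\end{equation}

\emph{Step 4: size.} Let $\sigma\in E$. By \eqref{eq:label} and Step 2, the values of $\Psi$ on $\sigma$ and on its faces have $\ell^1$-norm at most
\[
N_\sigma=C\bigl(1+\log_2(\|a\|_1/\|z_\sigma\|)\bigr)^{n+1}
\]
for a constant $C$. If $z$ is $q'$-summable and $q'<q\le1$, then $\sum_\sigma\|z_\sigma\|^qN_\sigma<\infty$. By \eqref{eq:small} this applies with $q=1$. So $y=\sum_\sigma z_\sigma\Psi(\sigma)$ converges absolutely in $\ell^1$, and the series $\sum_\sigma z_\sigma\Psi(\partial\sigma)$ may be regrouped according to faces. Its sum is zero because $z$ is a cycle. Thus $\partial y=z$, by \eqref{eq:psi}. Moreover the coefficients of $\Psi(\sigma)$ are integers, so for $q$ as above
\[
\sum_\tau\|y_\tau\|^q\le\sum_\sigma\|z_\sigma\|^qN_\sigma<\infty.
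\]
In both cases of \eqref{eq:small} it follows that $y\in T((X')^{n+2},W)$.

\emph{Step 5: sparseness.} We treat the three summands of $\Psi$ separately. The sets $V(\sigma)$ have bounded cardinality, and a point of $X'$ lies in $V(\sigma)$ for boundedly many $\sigma\in E$. So the tuples coming from $\eta$ form a sparse set. Each tuple of $\Phi_1\kappa(\sigma)$ lies in a single cube of the product of trees $Y^m$. As $Y$ has valence at most three, the $(n+2)$-tuples with this property form a sparse set.

Finally, each tensor of $\beta(\sigma)$ has a factor $(x)$ with $x\in\sigma$, which $g$ fixes and $h$ kills. Hence a point of $Y^m$ occurs in $\Theta\beta(\sigma)$ only if one of its coordinates is an entry of $\sigma$, and this happens for boundedly many $\sigma\in E$. For a fixed $\sigma$, the chain $\Theta\beta(\sigma)$ is a bounded sum of shuffle products of $m$ chains, in each of which a point belongs to at most three tuples. So a point of $Y^m$ belongs to boundedly many tuples of $\Theta\beta(\sigma)$. We conclude that $y\in\Sp_{n+1}(X',T(W))$.
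\end{proof}

\section{Hochschild homology}\label{sec:hh}

\subsection{Completing tensor products}

\begin{prop}\label{prop:nuc}
Let $T$ be as in \eqref{eq:small} and let $V_0,\dots,V_n$ be nuclear. Then $H_r(T\langle V_0,\dots,V_n\rangle)=0$ for $r\ge1$, and the map
\begin{equation}\label{map:sum}
a\otimes b_0\otimes\dots\otimes b_n\mapsto\sum_xa(x)\,b_0(x)\otimes\dots\otimes b_n(x)
\end{equation}
identifies $H_0(T\langle V_0,\dots,V_n\rangle)$ with $\colim\,(V_0)_{D_0}\hotimes\cdots\hotimes(V_n)_{D_n}$.
\end{prop}
\begin{proof}
Let $W$ be a Banach space, $V$ a nuclear space, and $L$ a possibly empty tensor product over $\elli$ of systems $\elli(V_i)$. For a disk $D\subset V$, the pointwise tensor product gives a map
\[
\mu:M_D=T(W)\otimes_{\elli}\elli(V_D)\otimes_{\elli}L\to N_D=T(W\hotimes V_D)\otimes_{\elli}L.
\]
We claim that $\colim_DM_D\to\colim_DN_D$ is an equivalence. Since $H_*$ commutes with filtering colimits, applying the claim to $V_0,\dots,V_n$ in turn reduces the proposition to Theorem \ref{thm:fill}.

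Take $s>1+2/p$ and put $\rho_t=(1+t)^{1-s}$. Then $\rho_ta(x)$ belongs to $T(\N_0\times X)$ whenever $a\in T(X)$. Given $D$, choose $D'$ as in \eqref{eq:nuc}. The tails $r_t=\sum_{i\ge t}c_i\phi_i(\,\cdot\,)e_i$ satisfy $r_0=\iota$ and $\|r_t\|=O(\rho_t)$. Hence the following maps of systems are well defined:
\begin{align*}
u&:M_D\to M_{D'}^{\N_0},& a\otimes b\otimes l&\mapsto\rho_ta(x)\otimes\rho_t^{-1}r_t(b(x))\otimes l,\\
u'&:N_D\to N_{D'}^{\N_0},& \xi\otimes l&\mapsto(1\hotimes r_t)(\xi(x))\otimes l,\\
v&:N_D\to M_{D'}^{\N_0},& \xi\otimes l&\mapsto c_t(1\hotimes\phi_t)(\xi(x))\otimes e_t\otimes l.
\end{align*}
The scalar functions $\rho_{t+1}/\rho_t$ and $\rho_t^{-1}c_t\phi_t(b(x))$ are bounded, so they can be moved across the first tensor sign. This gives
\[
(u-u^+)(a\otimes b\otimes l)=\rho_ta(x)\otimes\rho_t^{-1}(r_t-r_{t+1})(b(x))\otimes l=v\mu(a\otimes b\otimes l).
\]
Also $u'-u'^+=\mu v$. By \eqref{eq:swindle}, both $[v]H_*(\mu)$ and $H_*(\mu)[v]$ are the transition maps from $D$ to $D'$. The claim follows.
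\end{proof}

\subsection{Comparison with continuous Hochschild homology}
For a unital bornological algebra $\fA$, let $\cC(T,\fA)$ be the simplicial system which in degree $n$ is $T\langle\fA,\dots,\fA\rangle$, with $n+1$ copies of $\fA$ and with the Hochschild faces and degeneracies. Formula \eqref{map:sum} defines a map of bisimplicial spaces $\Sp_r(\N,\cC_n(T,\fA))\to C_n^{\cont}(\fA)$, whose target is constant in $r$.

\begin{prop}\label{prop:hh}
Let $T$ be as in \eqref{eq:small}. Let $\fA$ be unital, and either nuclear or a commutative $C^*$-algebra. Then \eqref{map:sum} induces an isomorphism
\[
\bH_*(\cC(T,\fA))\iso HH_*^{\cont}(\fA).
\]
\end{prop}
\begin{proof}
In the nuclear case, apply Proposition \ref{prop:nuc} in each degree. Now let $\fA$ be a commutative $C^*$-algebra. It is amenable \cite{J}, so the dual of the Banach complex $C^{\cont}(\fA)$ is exact in positive degrees. As the boundary into degree $0$ vanishes, $HH_*^{\cont}(\fA)$ is $\fA$, concentrated in degree $0$. By Proposition \ref{prop:base}, $\bH_*(\cC(T,\fA))$ is the hyperhomology of the normalized Hochschild complex
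\[
N_n=T(\fA)\otimes_\cP(\elli(\fA)/\cP)^{\otimes_\cP n}.
\]
By Theorem \ref{thm:fill}, it is enough to show that $H_*(N_0)\to\bH_*(N_\bullet)$ is an isomorphism.

Write $B=\elli(X,\fA)=C(Z_X)$. Let $\cO$ be the sheaf of continuous functions on the compact space $Z_X$, and let $\cM=\cO\otimes_BT(X,\fA)$. Consider the complex of systems
\[
N'_n(X)=H^0\bigl(Z_X,\cM\otimes_\F(\cO/\F)^{\otimes_\F n}\bigr).
\]
The natural chain map $N_\bullet(X)\to N'_\bullet(X)$ is $B$-linear. By Urysohn's lemma, localizing the global sections of an $\cO$-module at the maximal ideal of $z\in Z_X$ gives its stalk at $z$. So the localization of our map at $z$ compares the normalized Hochschild complexes, with coefficients in $\cM_z$, of the $\F$-algebra $B\otimes_{\cP(X)}\F$ and of its localization $\cO_z$. Here $\cP(X)\to\F$ is evaluation at $z$. This comparison is a quasi-isomorphism \cite[1.1.17]{L}. Therefore $N_\bullet\to N'_\bullet$ is a quasi-isomorphism for each $X$, and an isomorphism in degree $0$.

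It remains to see that $N'_n$ has ratio $1$ for $n\ge1$. The space $Z_{\N_0\times X}$ is the Stone--\v Cech compactification of $\N_0\times Z_X$; let $\pi$ be its projection to $Z_X$. If $O\subset Z_X$ is open, a bounded continuous function on $\N_0\times O$ extends uniquely to $\pi^{-1}(O)$, as one sees by multiplying it by cutoff functions supported in $O$. Since $\T$ is compact, the same holds for continuous $\T$-valued functions. Now $\cO/\F$ is the rationalization of the sheaf of such functions. Hence $\theta\mapsto2^{rt}\theta$ defines a sheaf map $\pi^{-1}(\cO/\F)\to\cO/\F$ for each $r\in\N_0$. Likewise $a\mapsto2^{-t}a$ defines $\pi^{-1}\cM\to\cM$. Tensor these maps, using $r=1$ on one factor $\cO/\F$ and $r=0$ on the others. On global sections we obtain $u:N'_n\to(N'_n)^{\N_0}$ with $u_0=1$ and $u^+=u$.
\end{proof}

\section{The relative cyclic homology of small stabilizations}\label{sec:hc}

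\subsection{A differential graded model}
Fix $S$ as in \eqref{eq:list} and a bornological algebra $\fA$. Put $R=\Gami(\tilde\fA)$ and $I=I_{S(\fA)}$. Let $\Q[\epsilon]$ be the differential graded algebra with $|\epsilon|=1$, $\epsilon^2=0$ and $d\epsilon=1$. Set
\[
\mathbf R=R\oplus I\epsilon\subset R\otimes\Q[\epsilon],\qquad \Lambda=\elli(\tilde\fA)\oplus S(\fA)\epsilon.
\]
View $\cP=\cP(\N)$ as a ring of diagonal matrices, and let $\mathbf C=C(\mathbf R/\cP)$ be the cyclic differential graded module of cyclic tensor powers of $\mathbf R$ over $\cP$. Because $\cP$ is a filtering union of separable algebras, cyclic tensor products over $\cP$ are exact, and cyclic homology may be computed relative to $\cP$ (\cite[1.2.13]{L}, \cite[\S6.3]{C}). Since $\mathbf R\to R/I$ is a quasi-isomorphism, we get
\begin{equation}\label{eq:model}
HC_*(\mathbf C)=HC_*(R/I).
\end{equation}
The next lemma is \cite[Proposition 6.4.4]{C} written in matrix coordinates.

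\begin{lem}\label{lem:coord}
There is an isomorphism of simplicial modules $\mathbf C_n\cong\Sp_n(\N,\Lambda^{\otimes_\cP(n+1)})$ which sends $A^0\otimes\dots\otimes A^n$ to the tensor product of the functions
\[
(x_0,\dots,x_n)\mapsto A^i_{x_{i-1}x_i}\qquad(0\le i\le n,\ x_{-1}=x_n),
\]
restricted to the sparse set where none of them vanishes.
\end{lem}
\begin{proof}
Using a larger sparse set gives the same element, since the added tuples split into finitely many sets on each of which one factor vanishes. So the formula is multilinear and balanced. It is compatible with faces and degeneracies by the rule for matrix multiplication.

Every sparse set is a finite disjoint union of sets $E$ with injective projections. For such an $E$, send $a_0\otimes\dots\otimes a_n$ to the tensor product of the matrices $\sum_{x\in E}a_i(x)e_{x_{i-1}x_i}$, where the $e_{xy}$ are the matrix units. This is compatible with partitions of $E$, and defines a section of our map.

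The section is onto. Indeed, $\mathbf C_n$ is spanned by tensors of matrices supported on the graphs of partial injections. Moving idempotents across the tensor signs, we may assume that these are composable bijections. Let $f$ be their composite. The non-fixed points of $f$ split into three sets $B$ with $f(B)\cap B=\emptyset$, and each of them contributes zero to the cyclic tensor product. The contribution of the fixed points lies in the image of the section.
\end{proof}

\subsection{The main computation}

\begin{thm}\label{thm:main}
Let $S$ be as in \eqref{eq:list}, $k$ as in \eqref{eq:k}, and $\fA$ a bornological algebra.
\begin{enumerate}
\item[i)] $HC_n(\Gami(\tilde\fA):I_{S(\fA)})=0$ for $n<2k$. In particular, all these groups vanish if $S=c_0$ or $\ell^{\infty-}$.
\item[ii)] Let $k<\infty$ and let $\fA$ be unital. There are natural maps
\[
\tau:HC_n(\Gami(\fA):I_{S(\fA)})\to HC^{\cont}_{n-2k}(\fA)\qquad(n\in\Z)
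\]
commuting with the periodicity operator. If $\fA$ is nuclear or a commutative $C^*$-algebra, then $\tau$ is an isomorphism for $S=\ell^{p\pm}$, and is split surjective for $S=\ell^p$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\mathbf C^{[j]}\subset\mathbf C$ be spanned by the tensors with exactly $j$ factors in $I\epsilon$. The cyclic structure preserves this weight, and $d$ lowers it by one. The total degrees occurring in $\mathbf C^{[j]}$ are at least $2j-1$, so only finitely many weights occur in each degree.

The weight $j$ part of $\Lambda^{\otimes_\cP(n+1)}$ is a finite sum of systems as in Proposition \ref{prop:base}, with $S_0\cdots S_n=S^j$. The ideal $S^j$ is $\elli$ or belongs to \eqref{eq:list}. If $j\le k$, these systems are acyclic by Propositions \ref{prop:base} and \ref{prop:tree}. By Lemma \ref{lem:coord}, the Hochschild homology of $\mathbf C^{[j]}$ then vanishes, and hence so does its cyclic homology. For $j=0$ this says that $HC_*(R)=0$. Let $\mathbf C^{>k}$ be the quotient of $\mathbf C$ by its part of weight at most $k$. Using \eqref{eq:model}, we obtain
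\begin{equation}\label{eq:trunc}
HC_n(R:I)\cong HC_{n+1}(R/I)\cong HC_{n+1}(\mathbf C^{>k}).
\end{equation}
Since $\mathbf C^{>k}$ is zero in total degrees less than $2k+1$, part i) follows.

For part ii), let $Q$ be the cyclic differential graded module of $\Q[\epsilon]$, and define $Q^{[j]}$ and $Q^{>k}$ in the same way. We have $S^j\subset\ell^1$ for $j>k$. So the series in the formula
\[
A^0\epsilon^{i_0}\otimes\dots\otimes A^n\epsilon^{i_n}\mapsto
\Bigl(\sum_{x}A^0_{x_nx_0}\otimes\dots\otimes A^n_{x_{n-1}x_n}\Bigr)\otimes(\epsilon^{i_0}\otimes\dots\otimes\epsilon^{i_n})
\]
converges absolutely in some $\fA_D^{\hotimes(n+1)}$ when $i_0+\dots+i_n>k$. It defines a map of cyclic differential graded modules
\[
\mathrm{Tr}:\mathbf C^{>k}_n\to C_n^{\cont}(\fA)\otimes_\Q Q_n^{>k}.
\]

We compute the cyclic homology of the target. The normalized mixed complex of $Q^{>k}$ has the basis
\[
u_j=1\otimes\epsilon^{\otimes j}\quad(j>k),\qquad v_j=\epsilon\otimes\epsilon^{\otimes j}\quad(j\ge k),
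\]
with $u_j$ of total degree $2j$ and $v_j$ of total degree $2j+1$. The Hochschild boundary is zero: $\epsilon^2=0$, and the two outer faces of $u_j$ cancel by the sign rule. Moreover $dv_j=\pm u_j$ for $j>k$, and $dv_k=0$. So the projection onto the lowest term $\Q v_k$ is a quasi-isomorphism of mixed complexes. By the cyclic Eilenberg--Zilber theorem \cite[\S4.3]{L}, the cyclic homology of the target of $\mathrm{Tr}$ in degree $n+1$ is $HC^{\cont}_{n-2k}(\fA)$, compatibly with periodicity. Together with \eqref{eq:trunc}, this defines $\tau$.

Now let $S=\ell^{p\pm}$, and let $\fA$ be nuclear or a commutative $C^*$-algebra. For $j>k$ the ideal $S^j$ is as in \eqref{eq:small}. Under Lemma \ref{lem:coord}, the weight $j$ part of $\mathrm{Tr}$ is the composite of simplicial maps
\[
\mathbf C_n^{[j]}\to\Sp_n(\N,\cC_n(S^j,\fA))\otimes_\Q Q_n^{[j]}\to C_n^{\cont}(\fA)\otimes_\Q Q_n^{[j]}.
\]
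The first is a quasi-isomorphism by Proposition \ref{prop:base}. The second is one by Proposition \ref{prop:hh} and the K\"unneth formula. Filtering by weight, we see that $\mathrm{Tr}$ induces an isomorphism in Hochschild homology, and hence in cyclic homology. Thus $\tau$ is an isomorphism.

Finally, the ideals $\ell^{p-}\subset\ell^p$ have the same $k$. The isomorphism $\tau$ for $\ell^{p-}$ factors through the map $\tau$ for $\ell^p$, which is therefore split surjective.
\end{proof}

\begin{rem}
Some hypothesis on $\fA$ is needed for $\tau$ to be an isomorphism. Let $H$ and $H'$ be infinite dimensional Hilbert spaces. Consider the unital Banach algebra $\fA=\C\oplus H\oplus H'\oplus(H\hotimes H')$, where $hh'=h\otimes h'$ and all other products among the last three summands are zero. Take $S=\ell^{1-}$, so that $k=0$. In degree $0$, $\tau$ is up to sign the trace $I/[R,I]\to HC_0^{\cont}(\fA)=\fA/(H\hotimes H')$. Identify $H\hotimes H'$ with the trace class operators. The trace of an element of $[R,I]$ is a series of rank one operators with norms in $S$, so it lies in $J_S$. Any trace class operator outside $J_S$, placed in a corner of $I$, thus gives a nonzero element of $\ker\tau$.
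\end{rem}

\subsection{The case \texorpdfstring{$\fA=\C$}{A=C}}

\begin{coro}\label{coro:scalar}
Let $S=\ell^{p\pm}$. Then $HC_n(\Gami:I_S)$ is $\C$ for even $n\ge2k$, and is zero otherwise. The map $HC_n(\Gami:I_S)\to HC_n(\cB:J_S)$ is split injective for all $n$.
\end{coro}
\begin{proof}
The first assertion is Theorem \ref{thm:main} for $\fA=\C$. The theorem also shows that iterated periodicity maps each nonzero group isomorphically onto $HC_{2k}(\Gami:I_S)$. By \cite[Proposition 7.1.7]{C}, this first nonzero group maps isomorphically onto $HC_{2k}(\cB:J_S)$. So iterated periodicity on $HC_*(\cB:J_S)$ provides a retraction.
\end{proof}

Let $\Omega_{\elli}$ be the algebra of absolute K\"ahler forms. For the Hodge summands $HC^{(q)}_*$, \cite[Corollary 7.2.6]{C} gives a spectral sequence
\begin{equation}\label{eq:spec}
E^1_{m,n}=H_n(\Gamma/\cP,S^{m+1}\Omega^{q-m}_{\elli})\Rightarrow HC^{(q)}_{m+n+q}(\Gami:I_S).
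\end{equation}
The following result applies to $S=\ell^p$ as well.

\begin{prop}\label{prop:forms}
Let $S$ be as in \eqref{eq:list}. Then $H_*(\Gamma/\cP,S\Omega^r_{\elli})=0$ for all $r\ge1$, and
\[
HC_n^{(q)}(\Gami:I_S)=H_{n-2q}(\Gamma/\cP,S^{q+1})\qquad(n,q\ge0).
\]
\end{prop}
\begin{proof}
The natural map from the normalized Hochschild complex $S\otimes_\cP(\elli/\cP)^{\otimes_\cP\bullet}$ to the complex $S\Omega^\bullet_{\elli}$ with zero differential is a quasi-isomorphism \cite[\S6.7]{C}. In both complexes the term of degree $0$ splits off. The other terms of the first complex have ratio $1$, by Examples \ref{exas:ratio}. Hence $\bigoplus_{r\ge1}H_{*-r}(S\Omega^r_{\elli})=0$. Applying this to the powers of $S$, we see that only the column $m=q$ of \eqref{eq:spec} can be nonzero.
\end{proof}

\section{Applications to \texorpdfstring{$K$}{K}-theory}\label{sec:k}

\subsection{Relative \texorpdfstring{$K$}{K}-theory}

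\begin{lem}\label{lem:summand}
Let $S$ be as in \eqref{eq:list}, $\fA$ a Banach algebra and $n\ge0$. Then $K_n^{\tp}(\fA)$ is a direct summand of $KH_n(I_{S(\fA)})$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:ac} iii) we may assume that $S=c_0$. The cone extension $C_0((0,1),\fA)\to C_0((0,1],\fA)\to\fA$ has a bounded linear section, so $I_{c_0(-)}$ takes it to an extension. Put $\fB=C_0(\R^n,\fA)$. Excision for $KH$ and parts i) and ii) of Theorem \ref{thm:ac} give $KH_n(I_{c_0(\fA)})\cong K_0(I_{c_0(\fB)})$. The norm $\|A\|=\sup_j\sum_i\|A_{ij}\|$ on $I_{c_0(\fB)}$ is submultiplicative, and the finite matrices are dense. The completion $\hat I$ is thus the closure of the increasing union of the Banach algebras $M_r\fB$. By continuity and matrix stability of $K_0$ for Banach algebras, the composite
\[
K_n^{\tp}(\fA)=K_0(\fB)\to K_0(I_{c_0(\fB)})\to K_0(\hat I)
\]
is an isomorphism.
\end{proof}

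\begin{thm}\label{thm:krel}
Let $S$ be as in \eqref{eq:list}, $k$ as in \eqref{eq:k}, and $\fA$ a bornological algebra. Put $R=\Gami(\tilde\fA)$ and $I=I_{S(\fA)}$.
\begin{enumerate}
\item[i)] The map $K_n(R:I)\to KH_n(I)$ is an isomorphism for $n\le2k$, and so for all $n$ if $S=c_0$ or $\ell^{\infty-}$. If $\fA$ is a Banach algebra and $0\le n\le2k$, then $K_n^{\tp}(\fA)$ is a direct summand of $K_n(R:I)$.
\item[ii)] Let $S=\ell^{p\pm}$. Let $\fA$ be unital, and either nuclear or a commutative $C^*$-algebra. Then there is a long exact sequence
\[
KH_{n+1}(I)\to HC^{\cont}_{n-2k-1}(\fA)\to K_n(R:I)\to KH_n(I).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Insert Theorem \ref{thm:main} in \eqref{intro:seq}, and use Lemma \ref{lem:summand}.
\end{proof}

\begin{exas}
Let $S=\ell^{p\pm}$. If $\fA=C(Z)$ with $Z$ compact Hausdorff, then for every $j\ge k$ we get an exact sequence
\[
0\to K_{2j+2}(R:I)\to KH_{2j+2}(I)\to C(Z)\to K_{2j+1}(R:I)\to KH_{2j+1}(I)\to0.
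\]
If $\fA=C^\infty(M)$ with $M$ a closed manifold, then Connes' computation of continuous cyclic homology \cite{Con} gives, in terms of smooth complex forms,
\[
HC_{n+2k}(R:I)\cong\Omega^n(M)/d\Omega^{n-1}(M)\oplus\bigoplus_{i\ge1}H^{n-2i}(M,\C).
\]
\end{exas}

\subsection{Absolute \texorpdfstring{$K$}{K}-theory}
The next lemma is in the spirit of Wodzicki's proof that excision implies $H$-unitality \cite{W1}.

\begin{lem}\label{lem:bar}
Let $A$ be a $\Q$-algebra. If $HC_*(M_2A)=0$, then $A$ is $H$-unital.
\end{lem}
\begin{proof}
We show that the bar complex of $A$ is a retract of Connes' complex $C^\lambda(M_2A)$. Since $e_{22}e_{12}=0$, the formula
\[
a_0\otimes\dots\otimes a_n\mapsto e_{12}a_0\otimes e_{22}a_1\otimes\dots\otimes e_{22}a_n
\]
defines a chain map from the former to the latter. The sum of the signed cyclic permutations is a chain map from $C^\lambda(M_2A)$ to the bar complex of $M_2A$ \cite[2.1.1]{L}. Follow it by the map of bar complexes
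\[
m_0a_0\otimes\dots\otimes m_na_n\mapsto(m_0\cdots m_n)_{12}\,a_0\otimes\dots\otimes a_n\qquad(m_i\in M_2\Q).
\]
In the composite of the three maps only the trivial permutation contributes, again because $e_{22}e_{12}=0$. So the composite is the identity.
\end{proof}

\begin{thm}\label{thm:kabs}
Let $S=c_0$ or $\ell^{\infty-}$, let $\fA$ be a bornological algebra, and put $I=I_{S(\fA)}$. The following are equivalent.
\begin{enumerate}
\item[i)] The comparison map $K_*(I)\to KH_*(I)$ is an isomorphism.
\item[ii)] $HC_*(I)=0$.
\item[iii)] $I$ is $H$-unital.
\item[iv)] $K_*(I)\to K_*(I[t_1,\dots,t_m])$ is an isomorphism for all $m$.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions i) and ii) are equivalent by Theorem \ref{thm:ac} iv). A bijection $\N\sqcup\N\cong\N$ gives $M_2I\cong I$, so ii) implies iii) by Lemma \ref{lem:bar}. If iii) holds, then $HC_*(I)=HC_*(\Gami(\tilde\fA):I)$ by excision, and this is zero by Theorem \ref{thm:main} i). So the first three conditions are equivalent.

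Give $\fB=\fA[t_1,\dots,t_m]$ the direct sum bornology, so that $I_{S(\fB)}=I[t_1,\dots,t_m]$. If $I$ is $H$-unital then so is $I_{S(\fB)}$. Thus i) holds for both $\fA$ and $\fB$, and iv) follows from the polynomial homotopy invariance of $KH$. Finally, iv) implies i) for any ring \cite{We}.
\end{proof}

\begin{coro}\label{coro:kabs}
Let $S=c_0$ or $\ell^{\infty-}$. Let $\fA$ be a unital bornological algebra, or a Banach algebra with a bounded left or right approximate unit. Then $K_*(I_{S(\fA)})\cong KH_*(I_{S(\fA)})$. On these algebras, $K_*(I_{c_0(-)})$ is therefore invariant under continuous homotopies, and $K_*(I_{\ell^{\infty-}(-)})$ under H\"older continuous ones. In the Banach case, $K_n^{\tp}(\fA)$ is a direct summand of $K_n(I_{S(\fA)})$ for $n\ge0$.
\end{coro}
\begin{proof}
By Theorems \ref{thm:ac} and \ref{thm:kabs} and Lemma \ref{lem:summand}, it suffices to check that $S(\fA)$ has the TFP. We adapt \cite[Example 5.3]{C}. Given $a_1,\dots,a_m\in S(\fA)$, choose a disk $D$ and a strictly positive $\gamma\in S$ with $\|a_i\|_D\le\gamma$ for all $i$. Then $\delta=\gamma^{1/4}$ lies in $S$. If $\fA$ is unital, write $a_i=\delta\cdot\delta\cdot(\delta^{-2}a_i)$; the annihilators involved are zero.

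If $\fA$ is a Banach algebra with a bounded left approximate unit, then so is $c_0(\fA)$. Apply its TFP to write $\delta^{-3}a_i=cdb_i$ in $c_0(\fA)$. Then $a_i=(\delta c)(\delta d)(\delta b_i)$ in $S(\fA)$. The condition on annihilators persists, because $S(\fA)\subset c_0(\fA)$ and $\delta$ is nowhere zero. The case of a right approximate unit is symmetric.
\end{proof}

\end{document}
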